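\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\C[1]{{\mathcal #1}}
\newcommand\fk[1]{\mathfrak{#1}}
\newcommand\ovl[1]{\overline{#1}}
\newcommand\CO{{\mathcal O}}
\newcommand\cCO{{\ovl{\mathcal O}}}
\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bL{{\mathbb L}}
\newcommand\bV{{\mathbb V}}
\newcommand\bA{{\mathbb A}}
\newcommand\fg{{\mathfrak g}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\RInd{\mathbb R\!\operatorname{Ind}}
\newcommand\gr{\operatorname{gr}}
\newcommand\re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
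\numberwithin{equation}{section}

\begin{document}
\title{Cyclic submodules of quantizations of classical nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CO$ be a nilpotent orbit of a complex symplectic or orthogonal group. For every equivariant quantization of the ring of functions on $\CO$, we determine the submodule generated by the spherical vector, together with all of its $K$-types. Barbasch and Wong did this at one value of the parameter. As consequences we decide when the enveloping algebra surjects onto the quantization, and we classify the quantizations of the closure of $\CO$. We also exhibit a nilpotent orbit in type $E_8$ whose closure has no quantization.
\end{abstract}

\maketitle

\section{Introduction}

The closure of a nilpotent orbit $\CO$ need not be normal, and the inclusion $R(\cCO)\subseteq R(\CO)$ of rings of regular functions measures the failure. Let $G$ be $Sp(2k,\bC)$ or $O(k,\bC)$, with Lie algebra $\fg$. Kraft and Procesi \cite{KP} determined when this inclusion is proper. Both rings have noncommutative counterparts. Brylinski \cite{Br} constructed a quotient $\C B(\cCO)$ of $U(\fg)$ with associated graded ring $R(\cCO)$. Losev \cite{Lo} classified the filtered quantizations $\C A_t$ of $R(\CO)$, which depend on a continuous parameter $t$. The submodule $\Xi_t\subseteq\C A_t$ generated by the spherical vector is called the \emph{cyclic submodule}. It equals $U(\fg)/I_t$, where $I_t$ is the kernel of $U(\fg)\to\C A_t$.

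Barbasch and Wong \cite{BW1} proved that $\Xi_t\cong\C B(\cCO)$ at one value of $t$, extending an observation of Vogan in $\fk{sp}(8,\bC)$. In \cite{BW2} they found the character of this module. They also asked how the algebras $\C A_t$ reflect the normality of $\cCO$. The other results on $\Xi_t$ that we know of are sufficient conditions for $\Xi_t=\C A_t$: normality of $\cCO$, dominance of the parameter \cite{BB}, or $t=0$ \cite{LMM}. In this paper we treat every $t$.
\begin{itemize}
\item We identify $\Xi_t$ with a Kraft--Procesi model whose columns need not be monotone, and compute all of its $K$-types.
\item We decide when $U(\fg)\to\C A_t$ is surjective.
\item We find all $G$-stable ideals of $U(\fg)$ that quantize $\cCO$.
\end{itemize}

\medskip
To state the results, describe $\CO$ by the columns of its Young diagram. Remove pairs of equal columns $(n_1,n_1),\dots,(n_m,n_m)$ until the remaining columns are distinct. These form an orbit
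\[
\CO'=(c'_0>c'_1>\dots>c'_{2q+1}\ge0),
\]
where $c_0'=\infty$ is a formal symbol if $G$ is orthogonal. The parameter is $t=(t_1,\dots,t_m)\in\bC^m$, and we may assume $\re t_i\ge0$. Call $i$ \textbf{resonant} if
\begin{equation}\label{eq:res}
2t_i\ \text{is an odd integer, and}\quad c'_{2j+1}<n_i-2t_i,\quad n_i+2t_i<c'_{2j}\quad\text{for some }j.
\end{equation}
Attach to a resonant $i$ the interval $[\frac{n_i}2-t_i,\frac{n_i}2+t_i]$. Let $\C M(t)$ be the set of resonant indices whose intervals are minimal under inclusion, with one index kept for each such interval.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
For every $\CO$ and every $t$, there is an injective $(\fg_c,K_c)$-module morphism
\[
\C E_t:\C B_t\hookrightarrow\C A_t
\]
from the model $\C B_t$ of Definition \ref{def:model} onto the cyclic submodule $\Xi_t$. As a representation of $K_c\cong G$,
\begin{equation}\label{eq:formula}
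\Xi_t=\sum_{S\subseteq\C M(t)}(-1)^{|S|}\Ind_{L_S}^G(\mathrm{triv}\boxtimes\C U_S).
\end{equation}
Here $L_S$ is a Levi subgroup and $\C U_S$ is a twisted Kraft--Procesi model, both given in Definition \ref{def:US}.
\end{theorem}

The theorem of \cite{BW1} is the case $t=(\frac12,\dots,\frac12)$, and our proof does not use it. Call a number $n$ \textbf{critical} if it is one of the $n_i$ and $c'_{2j+1}<n<c'_{2j}$ for some $j$. By \cite{KP}, $\cCO$ is normal exactly when there is no critical number. Write $I(\cCO)\subset S(\fg)$ for the ideal of $\cCO$.

\begin{corollary}\label{cor:B}\mbox{}
\begin{itemize}
\item[(a)] The map $U(\fg)\to\C A_t$ is surjective if and only if no index is resonant.
\item[(b)] We have $\gr I_t=I(\cCO)$ if and only if, for every critical $n$, there is an $i$ with $n_i=n$ and $t_i=\frac12$.
\item[(c)] Every $G$-stable ideal $I\subset U(\fg)$ with $\gr I=I(\cCO)$ is one of the ideals in \textup{(b)}. They are parametrized by an affine space of dimension $m-\gamma$, where $\gamma$ is the number of critical numbers.
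\end{itemize}
\end{corollary}

It is natural to ask whether orbit closures can be quantized in all simple Lie algebras. They cannot. The following is a short deduction from \cite{FJLS}, \cite{Lo} and \cite{MM}.

\begin{theorem}\label{thm:C}
Let $\CO$ be the orbit $A_3+2A_1$ in the Lie algebra $\fg$ of type $E_8$. No two-sided ideal $I\subset U(\fg)$ satisfies $\gr I=I(\cCO)$.
\end{theorem}

The proof of Theorem \ref{thm:A} builds $\C A_t$ from theta lifts and parabolic inductions, in an order that depends on $t$, and follows the cyclic submodule through each step. It rests on two comparison results. They are algebraic, derived forms of Kudla's induction principle \cite{Ku,AB} and of the doubling method \cite{KR}. The weight argument in Appendix B is of the kind used in \cite{MN}. Lemma \ref{lem:K} is closely related to the results of \cite{LS} and \cite{LZ}, and lifts of ideals were studied in \cite{Pr}.

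As in \cite{BW1}, we work with the full orthogonal group. We do not treat the ideals of $U(\fk{so}(2k))$ that are moved by $O(2k)$, and we do not decide which other exceptional orbit closures can be quantized.

\section{Preliminaries}

\subsection{Modules and Reduction}
Let $V$ be a finite-dimensional complex vector space with a nondegenerate symmetric or skew form. Write $G(V)$ for its isometry group and $\fg(V)$ for the Lie algebra. A \emph{module} for $G(V)$ is a $U(\fg(V))$-bimodule with a compatible algebraic action of $G(V)$ whose differential is the adjoint action. This is the same as a $(\fg_c,K_c)$-module with $K_c\cong G(V)$. A module is \emph{cyclic} if it is generated by a $G(V)$-fixed vector. If $V$ is orthogonal, $\det M$ denotes $M$ with the group action twisted by the determinant.

We say that $M$ is \emph{bounded by} a real number $x$ if it is finitely generated and has an infinitesimal character, the same on both sides, whose coordinates have real parts in $[-x,x]$.

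For a module $\C R$ for $G(V)\times G(V')$ and a module $M$ for $G(V')$, put
\[
\C R\star M:=\big((\C R\otimes M)/(\C R\otimes M)\fg(V')\big)^{G(V')},
\]
with $\fg(V')$ acting diagonally. This is quantum Hamiltonian reduction. It is right exact and takes algebras to algebras. Its derived version $\C R\star^{\bL}M$ is the complex of $G(V')$-invariants in the Chevalley complex $\C R\otimes M\otimes\wedge^\bullet\fg(V')$. Both operations are associative. Degrees are cohomological, and $H_i:=H^{-i}$.

\subsection{Nilpotent Orbits}\label{sec:orbits}
As in \cite{BW1}, the columns of $\CO$ are $(c_0\ge\dots\ge c_{2p+1}\ge 0)$, with $c_0$ omitted if $G$ is orthogonal, and $c_{2i}+c_{2i+1}$ is even. Our $\CO'$ can be smaller than the orbit so named in \cite{BW1}, since we remove all pairs of equal columns. Put
\[
a_j:=\frac{c'_{2j+1}-1}2,\qquad b_j:=\frac{c'_{2j}+1}2 .
\]
If $c'_{2j+1}\le n_i<c'_{2j}$, then $n_i\equiv c'_{2j+1}\pmod 2$. For each critical $n$, replacing two columns $(n,n)$ of $\CO$ by $(n+2,n-2)$ gives an orbit of codimension two along which $\cCO$ is not normal \cite{KP}.

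\subsection{Induced Modules and Quantizations}\label{sec:ind}
A \emph{string} is a pair $s=(l,r)$ of complex numbers such that $n=l+r$ is a positive integer and $t=(r-l)/2$ has $\re t\ge0$. It stands for the character of $\fk{gl}(n)$ with infinitesimal character $(\frac12-l,\dots,r-\frac12)$.

Let $V$ and $V'$ have the same type, with $\dim V=\dim V'+2n$. Let $X$ be the variety of Lagrangian subspaces $L$ of $\bV=V\oplus V'$. Let $\C D_t$ be the sheaf of differential operators on $(\det L)^{-t}\otimes\omega_X^{1/2}$. The open set $X^\circ=\{L: L\cap V'=0\}$ is a principal $G(V')$-bundle over the Grassmannian of isotropic $n$-planes $E=L\cap V$ in $V$. Put
\[
\RInd_sM:=R\Gamma(X^\circ,\C D_t)\star^{\bL}M,\qquad \Ind_sM:=H^0(\RInd_sM).
\]
This is the usual normalized induction of Dixmier algebras and their bimodules. Since $G(V')$ acts freely on $X^\circ$, it is the cohomology of a sheaf on that Grassmannian, so it lies in degrees $\ge0$. It commutes with $\det$.

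If $M$ is bounded by $x\ge\re r$, then so is the cohomology of $\RInd_sM$, and its associated variety lies in the variety induced from that of $M$. Its Euler characteristic, as a representation of $G(V)$, is $\Ind_{GL(n)\times G(V')}^{G(V)}(\mathrm{triv}\boxtimes M)$.

\begin{definition}
For $t\in\bC^m$ with $\re t_i\ge0$, let $s_i=(l_i,r_i):=(\frac{n_i}2-t_i,\frac{n_i}2+t_i)$, and
\[
\C A_t:=\Ind_{s_m}\cdots\Ind_{s_1}\C B(\ovl{\CO'}).
\]
\end{definition}

Condition \eqref{eq:res} says that $l_i,r_i\in a_j+\bZ$ and $a_j<l_i\le r_i<b_j$ for some $j$. Let $W$ be the group generated by the sign changes of the $t_i$ and the permutations that preserve the $n_i$. A primitive ideal is \emph{multiplicity free} if its quotient has multiplicity one along the open orbit in its associated variety.

\begin{theorem}[{\cite[Sections 4--5]{Lo}, \cite[Sections 7--8]{LMM}, \cite{PT}}]\label{thm:Losev}\mbox{}
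\begin{itemize}
\item[(a)] $\C A_t$ is a filtered algebra with $\gr\C A_t=R(\CO)$. It is independent of the order of the inductions and depends only on the $W$-orbit of $t$.
\item[(b)] The maps $t\mapsto\C A_t$ and $t\mapsto I_t$ identify $\bC^m/W$ with the set of $G$-equivariant quantizations of $R(\CO)$, and with the set of $G$-stable ideals that are intersections of multiplicity free primitive ideals, one for each component of $\CO$.
\end{itemize}
\end{theorem}

These results are stated for connected groups. The parameter space there is the center of the Levi subalgebra from which $\CO$ is birationally induced, modulo its normalizer. For $SO(2k)$ this Levi subalgebra has one more factor $\fk{gl}(c+1)$ when $\CO'=(c+2,c,0)$, including $\CO'=(2)$. The outer automorphism changes the sign of the extra coordinate, and its fixed points in the quotient are represented by setting that coordinate to zero. This gives the form above. Part (b) is needed only in Corollary \ref{cor:B}(c).

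\section{Dual Pairs and the Kraft-Procesi Model}

\subsection{Lifts and Chains}
Let $V$ and $V'$ have opposite types, and let $\C W(V\otimes V')$ be the Weyl algebra. The \emph{lift} from $V'$ to $V$ is the functor $\C W(V\otimes V')\star-$. Its \emph{column} is $\kappa=\dim V-\dim V'$. Its \emph{label} is
\[
e=\tfrac{\kappa+1}2\ \text{ if $V$ is symplectic},\qquad e=\tfrac{\kappa-1}2\ \text{ if $V$ is orthogonal}.
\]
We write $\Theta_e$ for the lift and $\bL\Theta_e$ for its derived functor. Both are zero if $\dim V$ would be negative. By the correspondence of infinitesimal characters \cite{Pz}, if $M$ is bounded by $x$, then the homology of $\bL\Theta_eM$ is bounded by $\max(x,e)$.

A \emph{chain} is a composite of lifts and twists by $\det$ in which the columns weakly increase, in the order of application. Write $\bC$ for the trivial module of the zero symplectic space.

\begin{theorem}[{\cite[Theorem 5.3]{KP}, \cite{Br}}]\label{thm:KP}
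Apply a chain to $\bC$, and let $\C P$ be the orbit with the same columns. The derived composite is concentrated in degree $0$. It is nonzero and has associated variety $\ovl{\C P}$. If there are no twists, it is the algebra $\C B(\ovl{\C P})$, with associated graded ring $R(\ovl{\C P})$.
\end{theorem}

Indeed, the zero fiber $Z$ of the moment map of the intermediate groups is a complete intersection with quotient $\ovl{\C P}$, and these groups act freely over $\C P$. The associated graded module of the composite is the isotypic component of $R(Z)$ specified by the twists. Its $K$-types are therefore given by the Koszul complex of $Z$.

The chain of $\CO'$ is $\cdots\Theta_{b_{q-1}}\Theta_{a_{q-1}}\Theta_{b_q}\Theta_{a_q}$. The usual formula for the dimension of the centralizer of a point of $\C P$ reads
\begin{equation}\label{eq:cent}
\sum_{\text{lifts to symplectic spaces}}e(2e-1)+\sum_{\text{lifts to orthogonal spaces}}e(2e+1).
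\end{equation}

\subsection{The Induction Principle and Doubling}
The next two propositions are proved in the appendices. Put $\C K_t:=\Gamma(X,\C D_t)$, a module for $G(\bV)$.

\begin{proposition}\label{prop:double}
Let $s=(l,r)$ be a string, and let $M$ be bounded by $\re r$. Then restriction to $X^\circ$ is a quasi-isomorphism $\C K_t\star^{\bL}M\to\RInd_sM$. In particular both sides are concentrated in degree $0$, and $\Ind_s$ is exact on modules bounded by $\re r$.
\end{proposition}

\begin{proposition}\label{prop:kudla}
If $s=(l,r)$ and $l-e\notin\bZ_{>0}$, then $\bL\Theta_e\circ\RInd_s\cong\RInd_s\circ\,\bL\Theta_e$.
\end{proposition}

Now let $\dim\bV=2h$. Let $\C T_d$ be the lift to $\bV$ of the trivial module from a space of dimension $d$, and $\bL\C T_d$ the derived lift. Set $\C T_d=0$ for $d<0$.

\begin{lemma}\label{lem:K}\mbox{}
\begin{itemize}
\item[(a)] Let $\bV$ be symplectic. Then $\C K_t$ is cyclic. If $d\ge h$, then $\C T_d\cong\C K_t$ for $2t=|d-h-1|$. For every $d$, $H_1(\bL\C T_d)=H_2(\bL\C T_d)=0$. If $d>h$, the lift to $\bV$ of the character $\det$ of $O(d)$ is zero.
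\item[(b)] Let $\bV$ be orthogonal, and put $d=h-1+2t$, $d'=h-1-2t$. If $d$ is not an even integer, then $\C K_t$ is cyclic. If it is, there is an exact sequence
\[
0\longrightarrow\C T_d\longrightarrow\C K_t\longrightarrow\det\C T_{d'}\longrightarrow0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first recall some standard facts \cite{BB,H,LS}. Write $U=U(\fg(\bV))$, and let $\mu'_1,\mu'_2$ be the first two columns of a Young diagram $\mu$.

The sheaf $\C D_t$ has no higher cohomology, and $\gr\C K_t=R(T^*X)$ is multiplicity free. Its $K$-types are the $\mu$ with even rows and $\mu'_1\le h$ in case (a), and the $\mu$ with even columns and $\mu_1'+\mu_2'\le 2h$ in case (b). On each component of $X$, the global sections of $\C D_t$ form the quotient of $U$ by the annihilator of a scalar generalized Verma module. The set of these annihilators is unchanged by $t\mapsto-t$ \cite[15.27]{J}.

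The algebra $\C T_d$ is cyclic, and $\gr\C T_d$ is a quotient of the classical reduction $T_d$. The ring $T_d$ contains once each of the above $\mu$ with $\mu'_1\le d$, and nothing else. In case (b), $T_d$ is the ring of functions on $\fg(\bV)$ modulo the entries of $x^2$ and the Pfaffians of size $d+2$.

For a Lagrangian $E\subset\bV$, the algebra $\C T_d$ acts on the space $P_d(E)$ of invariants in $S(E\otimes\bC^d)$. This is a highest weight module of weight $(-\frac d2,\dots,-\frac d2)$. It is a quotient of the generalized Verma module with $\pm2t=d-h-1$ in case (a), and $\pm 2t=d-h+1$ in case (b). It equals that module if $d\ge h$, respectively $d\ge h-1$. In this range we therefore have a map of algebras $\C T_d\to\C K_t$.

\smallskip
(a) Since $X$ is connected, $\C K_t$ is cyclic. So $\C T_d\to\C K_t$ is onto, and it is injective by the lists of $K$-types.

The homology of $\bL\C T_d$ is bounded above by the $O(d)$-invariants in the Koszul homology of the moment map $\bV\otimes\bC^d\to\fk o(d)$. By \cite[Theorem 3.6]{SSW}, this Koszul homology is a sum over partitions $\lambda$ of terms $S_\lambda(\bC^d)\otimes(\text{an irreducible representation of }Sp(\bV))$. The term for $\lambda$ lies in degree $i(\lambda)$, where $i(\lambda)=0$ if $\lambda'_1\le h$. If $\lambda'_1>h$, one removes a border strip of length $2(\lambda'_1-h-1)$ starting at the first box of the last row. The term is absent unless the strip is nonempty and leaves a partition $\nu$. In that case $i(\lambda)=i(\nu)+(\text{the number of columns of the strip})$.

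Now $S_\lambda(\bC^d)$ has $O(d)$-invariants only if $\lambda$ has even rows. Then the strip meets at least two columns. If it meets exactly two, then $\nu'_1=\lambda'_1-1>h$, so $i(\nu)\ge1$. Hence $i(\lambda)$ is $0$ or at least $3$. Finally, $S_\lambda(\bC^d)$ contains $\det$ only if $\lambda'_1=d$, which does not occur in degree $0$ when $d>h$.

\smallskip
(b) Here $\C K_t=U/I^+\times U/I^-$. The cokernel of $U\to\C K_t$ is $\det F$, where $F=U/(I^++I^-)$. The Pfaffian of $\fg(\bV)$ acts on the two factors by opposite scalars, proportional to $\prod_{i=0}^{h-1}(d'-2i)$. So $F=0$ unless $d'\in2\bZ_{\ge0}$. If $d'$ is even and negative, then $\C T_d\to\C K_t$ is onto, hence bijective. It remains to treat $d'\in 2\bZ_{\ge0}$.

Let $\mu$ be a type of $T_{d'}$. Since $\mu'_1\le d'<h$, it stays irreducible under $SO(\bV)$. It has an extremal vector in $S(\wedge^2E)\subset U$ that is a product of Pfaffians of size at most $d'$, and this vector does not kill $1\in P_{d'}(E)$. So $\C T_{d'}$ contains every such $\mu$ and acts faithfully on $P_{d'}(E)$. Taking $E$ in each of the two families, we get a surjection $F\to\C T_{d'}$.

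The Pfaffian of a standard subalgebra $\fk{so}(d)\subset\fg(\bV)$ lies in a copy of $\wedge^d\bV$ in $U$. It acts on $1\in P_d(E)$ by a nonzero multiple of $\prod_{i=0}^{d/2-1}(i-\frac d2)\ne0$. So $\wedge^d\bV$ occurs in the image of $U$ in $\C K_t$. As $\C K_t$ is multiplicity free, $\det\otimes\wedge^d\bV=\wedge^{d'+2}\bV$ does not occur in $F$. But $F$ is a quotient of $\C T_d$, so $\gr F$ is a quotient of $T_{d'}$. Thus $F=\C T_{d'}$.

The types of $\det\C T_{d'}$ are those with $\mu'_1\ge d+2$. So the image of $\C T_d$ contains all types with $\mu'_1\le d$, and $\C T_d\to\C K_t$ is injective.
\end{proof}

\begin{corollary}\label{cor:functors}
Lifts of cyclic modules are cyclic. If $M$ is a module for a symplectic group and $e\le l$, then
\begin{equation}\label{eq:vanish}
\Theta_e\det\Theta_lM=0 .
\end{equation}
Moreover, let $s=(l,r)$ be a string and $M$ a module for $G(V')$ bounded by $\re r$.
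\begin{itemize}
\item[(a)] Suppose that $V'$ is symplectic, or that $2l-1-\dim V'\notin2\bZ$. If $M$ is cyclic, so is $\Ind_sM$.
\item[(b)] If $V'$ is orthogonal and $2l-1-\dim V'\in2\bZ$, there is an exact sequence
\[
0\to \det H_1(\bL\Theta_r\bL\Theta_l\det M)\to\Theta_l\Theta_rM\to\Ind_sM\to\det\Theta_r\Theta_l\det M\to0 .
\]
\item[(c)] If $V'$ is symplectic and $r-l\in\bZ$, then $\bL\Theta_l\bL\Theta_rM$ has $H_0=\Ind_sM$ and $H_1=H_2=0$.
\end{itemize}
\end{corollary}

\begin{proof}
If $M$ is cyclic, $\C R\star M$ is a quotient of $\C R^{G(V')}$. For $\C R=\C W(V\otimes V')$, this algebra is generated by $\fg(V)$, by the first fundamental theorem of invariant theory. This proves the first claim.

In (a), $\C K_t$ is cyclic by Lemma \ref{lem:K}. Its list of $K$-types shows that the entries of $x^2$ vanish in its associated graded algebra for the PBW filtration. Write $x\in\fg(V\oplus V')$ in blocks. The $G(V')$-invariant functions are generated by the entries of $x_{11}$ and $x_{12}x_{22}^kx_{21}$, and by the $\tr x_{22}^k$. The relations
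\[
x_{12}x_{22}=-x_{11}x_{12},\qquad x_{12}x_{21}=-x_{11}^2,\qquad x_{22}^2=-x_{21}x_{12}
\]
express all of these through $x_{11}$. So $\C K_t\star M$ is cyclic, and Proposition \ref{prop:double} gives (a).

By associativity, a double lift $V'\to\bC^d\to V$ is $\C T_d\star-$, with $\bV=V\oplus V'$. The same holds for the derived functors, and with a twist by $\det$ in the middle. For $\Theta_e\det\Theta_l$ we have $h=d+e-l-1<d$, which gives \eqref{eq:vanish}.

In (b), $h=n+\dim V'$, so $d=\dim V'+2r-1$ and $d'=\dim V'+2l-1$. Also $\bL\C T_{d'}=\C T_{d'}$ by Theorem \ref{thm:KP}, since $d'<h$. Apply $-\star^{\bL}M$ to the sequence in Lemma \ref{lem:K}(b) and use Proposition \ref{prop:double}. Part (c) follows in the same way from Lemma \ref{lem:K}(a), with $d=\dim V'+2r+1$.
\end{proof}

\subsection{Acyclic Modules}
Call a module $M$ \emph{$x$-acyclic} if, for every chain whose columns all exceed $2x-1$, the derived composite applied to $M$ is concentrated in degree $0$. The condition weakens as $x$ grows. By Theorem \ref{thm:KP}, $\bC$ is $x$-acyclic for all $x$.

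\begin{lemma}\label{lem:acyclic}
The $x$-acyclic modules are closed under $\det$, extensions, and kernels of surjections. Let $M$ be $x$-acyclic.
\begin{itemize}
\item[(a)] If the column of $\Theta_e$ exceeds $2x-1$, then $\bL\Theta_eM=\Theta_eM$, and this module is $e$-acyclic.
\item[(b)] If $s=(l,r)$ has $\re r=x$, and $M$ is bounded by $x$, then $\Ind_sM$ is $x$-acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
The first statement follows from long exact sequences.

For (a), let $\kappa$ be the column of $\Theta_e$. It suffices to see that a following column $\kappa'>2e-1$ satisfies $\kappa'\ge\kappa$. If the target is symplectic, then $2e-1=\kappa$. If it is orthogonal, then $2e-1=\kappa-2$ and $\kappa'\equiv\kappa\pmod 2$.

For (b), let $C$ be a derived chain with columns exceeding $2x-1$. Its labels exceed $x-1\ge\re l-1$. Propositions \ref{prop:double} and \ref{prop:kudla} give $C(\Ind_sM)\cong\RInd_s(CM)$. The left side lies in degrees $\le0$ and the right side in degrees $\ge0$.
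\end{proof}

\section{The Cyclic Submodule of $\C A_t$}\label{sec:cyclic}

Fix $\CO$ and $t$. We interleave the lifts in the chain of $\CO'$ with the functors $\Ind_{s_i}$. Give each lift a size equal to its column, and give $\Ind_{s_i}$ the size $2\re r_i-1$. List all these functors as $F_1,\dots,F_N$ by increasing size. In a tie, put the lift first, and order the inductions by decreasing $\re l_i$.

Let $x_k$ be the largest of the labels and the numbers $\re r_i$ occurring in $F_1,\dots,F_k$, with $x_0=-\infty$. The columns of $\CO'$ are distinct, so
\begin{equation}\label{eq:order}
\begin{aligned}
&\text{if $F_k$ is a lift, its column exceeds }2x_{k-1}-1;\\
&\text{if $F_k=\Ind_{(l,r)}$, then }x_k=\re r.
\end{aligned}
\end{equation}

The functors with orthogonal target fall into \emph{blocks}. A block consists of $\Theta_a$, for some $a=a_j$, and the inductions that precede the next lift $\Theta_{b_j}$. These are the inductions with $a_j+1\le\re r<b_j$. For $F_k$ in a block, let $l^*_k$ be the largest of $a$ and the numbers $l\in a+\bZ$ that have occurred as first entries of strings in the block up to step $k$.

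Call $F_k=\Ind_{(l,r)}$ \emph{effective} if it lies in a block, $l\in a+\bZ$, and $l>l^*_{k-1}$. By our ordering, this says that $[l,r]$ is resonant and contains no earlier resonant interval. A later resonant interval can lie in $[l,r]$ only by being equal to it. So the effective inductions are indexed by $\C M(t)$.

\begin{definition}\label{def:model}
The model $\C B_t$ is obtained from $F_N\cdots F_1\bC$ by replacing each effective $\Ind_{(l,r)}$ with $\Theta_l\Theta_r$. Thus a pair of columns $(n_i,n_i)$, for $i\in\C M(t)$, is realized by a lift with column $n_i+2t_i-1$ followed by a lift with column $n_i-2t_i+1$.
\end{definition}

Let $A_k=F_k\cdots F_1\bC$. By Proposition \ref{prop:double} and induction, $A_k$ is an algebra bounded by $x_k$. Let $B_k\subseteq A_k$ be the image of the enveloping algebra. For $F_k$ in a block and $e\in a+\bZ$, put
\[
Y_k(e):=\Theta_e\det B_k .
\]
For $e,r\in a+\bZ$ greater than $a$, define a functor on modules for symplectic groups by
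\[
\Phi_{e,r}:=\RInd_{(e,r)}\ \text{ if } e\le r,\qquad \Phi_{e,r}:=\bL\Theta_e\bL\Theta_r\ \text{ if } e>r.
\]

\begin{proposition}\label{prop:main}
The following hold for every $k$.
\begin{itemize}
\item[(i)] $A_k$, $B_k$ and $A_k/B_k$ are $x_k$-acyclic.
\item[(ii)] If $F_k$ is not effective, then $B_k=F_kB_{k-1}$. If $F_k=\Ind_s$ is effective, with $s=(l,r)$, then $B_k\cong\Theta_l\Theta_rB_{k-1}$, and there is an exact sequence
\begin{equation}\label{eq:B}
0\to B_k\to\RInd_sB_{k-1}\to\det\bL\Theta_rY_{k-1}(l)\to0 .
\end{equation}
\item[(iii)] Let $F_k$ lie in a block. If $e\le l_k^*$, then $Y_k(e)=0$. If $e>l^*_k$, then $H_1(\bL\Theta_e\det B_k)=0$ and $Y_k(e)$ is $\max(e,x_k)$-acyclic.
\item[(iv)] Let $F_k=\Ind_s$ lie in a block, and let $e>l^*_k$. If $F_k$ is not effective, then $Y_k(e)=\RInd_sY_{k-1}(e)$. If it is effective, there is an exact sequence
\begin{equation}\label{eq:Y}
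0\to Y_k(e)\to\RInd_sY_{k-1}(e)\to\Phi_{e,r}Y_{k-1}(l)\to0 .
\end{equation}
\end{itemize}
The complexes in \textup{(ii)} and \textup{(iv)} are concentrated in degree $0$.
\end{proposition}

\begin{proof}
We use induction on $k$. By \eqref{eq:order}, Proposition \ref{prop:double} and Lemma \ref{lem:acyclic}, the functor $F_k$ is exact on
\[
0\to B_{k-1}\to A_{k-1}\to A_{k-1}/B_{k-1}\to0,
\]
agrees on these three modules with its derived functor, and takes them to $x_k$-acyclic modules. In particular $B_k\subseteq F_kB_{k-1}\subseteq A_k$.

\smallskip
\noindent\emph{Proof of \textup{(i)} and \textup{(ii)}.}
In a block, the orthogonal spaces have dimension congruent to $2a+1$ modulo $2$. So Corollary \ref{cor:functors} shows that $F_kB_{k-1}$ is cyclic, and equal to $B_k$, unless $F_k=\Ind_{(l,r)}$ lies in a block and $l\in a+\bZ$.

In the remaining case, $\Theta_l\Theta_rB_{k-1}$ is cyclic. By Corollary \ref{cor:functors}(b) its image in $\Ind_sB_{k-1}$ is $B_k$, and the cokernel is $\det\Theta_rY_{k-1}(l)$. If $F_k$ is not effective, then $Y_{k-1}(l)=0$ by (iii), and again $B_k=F_kB_{k-1}$.

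Let $F_k$ be effective, so that $x_k=r$. By (iii), $Y_{k-1}(l)$ is $r$-acyclic. The column of $\Theta_r$ is $2r+1$, so $\bL\Theta_rY_{k-1}(l)$ is concentrated in degree $0$ and is $r$-acyclic. This gives \eqref{eq:B}, and then (i) follows from Lemma \ref{lem:acyclic}. By (iii) we also have $H_1(\bL\Theta_l\det B_{k-1})=0$. Hence $H_1(\bL\Theta_r\bL\Theta_l\det B_{k-1})=0$, and $\Theta_l\Theta_rB_{k-1}\to B_k$ is injective.

\smallskip
\noindent\emph{Proof of \textup{(iii)} and \textup{(iv)}.}
If $e>x_k$, then (iii) follows from (i) and Lemma \ref{lem:acyclic}(a). In this case $\bL\Theta_e\det$ is exact on the modules in (ii), and Proposition \ref{prop:kudla} gives (iv).

Suppose $F_k=\Theta_a$. Then $x_k<a+1$, so every $e>a$ has just been treated. For $e\le a$ we have $Y_k(e)=\Theta_e\det\Theta_aB_{k-1}=0$ by \eqref{eq:vanish}.

Now let $F_k=\Ind_s$ with $s=(l,r)$, and let $e\le x_k$. If $l\in a+\bZ$ and $e\le l$, then $Y_k(e)=0$ by \eqref{eq:vanish}, because $B_k$ is a quotient of $\Theta_l\Theta_rB_{k-1}$. For all other $e$, Proposition \ref{prop:kudla} applies. The homology of $\bL\Theta_e\det B_{k-1}$ is bounded by $x_k$, so Proposition \ref{prop:double} gives
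\begin{equation}\label{eq:commute}
H_i(\bL\Theta_e\det\Ind_sB_{k-1})=\Ind_sH_i(\bL\Theta_e\det B_{k-1})\quad\text{for all }i.
\end{equation}
If $F_k$ is not effective, then $l_k^*=l^*_{k-1}$ and $B_k=\Ind_sB_{k-1}$. So (iii) and (iv) follow from \eqref{eq:commute}, the induction hypothesis and Lemma \ref{lem:acyclic}(b).

If $F_k$ is effective, then $l^*_k=l$, and only $l<e\le r$ remains. Apply $\bL\Theta_e\det$ to \eqref{eq:B}. By \eqref{eq:commute}, the middle term has $H_0=\Ind_sY_{k-1}(e)$ and $H_1=0$. The last term is $\bL\Theta_e\bL\Theta_rY_{k-1}(l)$. By Corollary \ref{cor:functors}(c), it has $H_0=\Ind_{(e,r)}Y_{k-1}(l)$ and $H_1=H_2=0$. The long exact sequence gives $H_1(\bL\Theta_e\det B_k)=0$ and the sequence \eqref{eq:Y}. The last two terms of \eqref{eq:Y} are $r$-acyclic by Lemma \ref{lem:acyclic}(b). Hence so is $Y_k(e)$.
\end{proof}

\section{Proof of the Main Theorem}

No interval of $\C M(t)$ contains another, so these intervals are totally ordered from left to right.

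\begin{definition}\label{def:US}
Let $S\subseteq\C M(t)$. For each connected component $[\alpha,\beta]$ of $\bigcup_{i\in S}[l_i,r_i]$, insert the functor
\[
\det\Theta_\beta\Theta_\alpha\det
\]
into the chain of $\CO'$. It goes between $\Theta_{a_j}$ and $\Theta_{b_j}$, where $a_j<\alpha<\beta<b_j$, and the components are taken in increasing order. The new columns are $2\alpha-1$ and $2\beta+1$, so the result is again a chain. Let $\C U_S$ be its value on $\bC$, a module for a group $G_S$ of the same type as $G$.

An \emph{overlap} of $S$ is a pair $(i,i')$ of consecutive elements of $S$ with $l_i<l_{i'}\le r_i$. Put
\[
L_S:=\prod_{i\in\{1,\dots,m\}\setminus S}GL(n_i)\times\prod_{\text{overlaps }(i,i')}GL(r_i+l_{i'})\times G_S\ \subseteq\ G .
\]
\end{definition}

\begin{theorem}\label{thm:main}
The model $\C B_t$ is isomorphic to the cyclic submodule $\Xi_t$ of $\C A_t$, and formula \eqref{eq:formula} holds.
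\end{theorem}

\begin{proof}
Each $F_k$ agrees on $A_{k-1}$ with its derived functor. By \eqref{eq:order}, a lift applied after $\Ind_{(l,r)}$ has label $e>\re r-1\ge\re l-1$. So Proposition \ref{prop:kudla} moves all inductions to the left, and $A_N\cong\C A_t$. The spherical vector is unique up to a scalar, so this isomorphism carries $B_N$ onto $\Xi_t$. By Proposition \ref{prop:main}(ii), $\C B_t\cong B_N$.

To prove \eqref{eq:formula}, work in the Grothendieck group of modules of finite length. Expand $B_N$ by parts (ii) and (iv) of Proposition \ref{prop:main}. At the start of a block use $Y_k(e)=\bL\Theta_e\det B_k$, which holds for $e>a$.

Each effective step offers two terms, from \eqref{eq:B} or \eqref{eq:Y}, and the second has a minus sign. Let $S\subseteq\C M(t)$ be the set of steps where the second is chosen. The resulting term has sign $(-1)^{|S|}$. It involves the lifts of $\CO'$ and the functors $\RInd_{s_i}$ for $i\notin S$. In addition, for a block in which $S$ has the elements $i_1,\dots,i_p$ in increasing order, it involves the functors
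\[
\det\bL\Theta_{r_{i_p}}\ \Phi_{l_{i_p},r_{i_{p-1}}}\cdots\Phi_{l_{i_2},r_{i_1}}\ \bL\Theta_{l_{i_1}}\det .
\]
A factor $\Phi$ is an induction for an overlap, and a pair of lifts for a gap between two components.

In this term, too, every lift to the left of an induction $\RInd_{(l,r)}$ has label greater than $\re r-1$. Moving the inductions to the left, we obtain the derived induction of $\C U_S$ from $L_S$ to $G$. Denote its class by $M_S$. Then
\begin{equation}\label{eq:groth}
[\Xi_t]=\sum_{S\subseteq\C M(t)}(-1)^{|S|}M_S,\qquad M_\emptyset=[\C A_t].
\end{equation}
Restricting to $K_c$ as in Section \ref{sec:ind} gives \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
(a) If no index is resonant, then $\C M(t)$ is empty and $\Xi_t=\C A_t$. Otherwise let $F_k=\Ind_{s_i}$ be the first effective step. Then $B_{k-1}=A_{k-1}$, so $A_k/B_k=\det\Theta_{r_i}Y_{k-1}(l_i)$. The quotient $A_N/B_N$ maps onto $F_N\cdots F_{k+1}(A_k/B_k)$. This module has class $M_{\{i\}}$, so its $K$-structure is $\Ind_{L_{\{i\}}}^G(\mathrm{triv}\boxtimes\C U_{\{i\}})$. It is nonzero by Theorem \ref{thm:KP}.

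\smallskip
(b) We always have $\gr I_t\subseteq I(\cCO)$. Equality holds exactly when $\Xi_t\cong R(\cCO)$ as representations of $G$.

First let $t^0=(\frac12,\dots,\frac12)$. Then $\Ind_{s_i}$ has size $n_i$, so the $F_k$ are ordered like the columns of $\CO$. For either type of $\bV$, Lemma \ref{lem:K} gives a map $\C T_h\to\C K_{1/2}$. In the orthogonal case $h$ is even by the parity statement in Section \ref{sec:orbits}. The functor $\C T_h\star-$ consists of two lifts with column $n_i$. We get a unital map $\C B(\cCO)\to A_N$, so $\Xi_{t^0}$ is a quotient of $\C B(\cCO)$. By Theorem \ref{thm:KP}, $\Xi_{t^0}\cong\C B(\cCO)$ and $\gr I_{t^0}=I(\cCO)$. This recovers the theorem of \cite{BW1}.

Suppose that $t$ satisfies the condition in (b). A resonant interval with $n_i=n$ contains $[\frac{n-1}2,\frac{n+1}2]$. So the intervals of $\C M(t)$ are exactly these unit intervals, for $n$ critical. The right side of \eqref{eq:formula} is then the same for $t$ as for $t^0$, and $\gr I_t=I(\cCO)$.

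Conversely, suppose $\gr I_t=I(\cCO)$. Then $\gr(\C A_t/\Xi_t)=R(\CO)/R(\cCO)$, whose support contains $\gamma$ orbits of codimension two in $\cCO$. By \eqref{eq:groth}, this support lies in the union of the closures of the orbits $\CO_S$, for $S\neq\emptyset$, where $\CO_S$ is induced from the orbit of $\C U_S$. Induction preserves the dimension of centralizers. From \eqref{eq:cent} and the identity $(l+r)^2=2l^2+2r^2-(r-l)^2$ we get
\[
\dim\CO-\dim\CO_S=\sum_{[\alpha,\beta]}(\beta-\alpha)+\sum_{i\in S}(r_i-l_i)^2-\sum_{\text{overlaps }(i,i')}(r_i-l_{i'})^2 .
\]
For an overlap, $0\le r_i-l_{i'}<r_{i'}-l_{i'}$. So the codimension is at least $2|S|$. For $S=\{i\}$ it equals $2t_i(2t_i+1)$. Hence at least $\gamma$ elements of $\C M(t)$ have $t_i=\frac12$. Their $n_i$ are distinct critical numbers, so every critical number occurs.

\smallskip
(c) Let $\gr I=I(\cCO)$. Since $R(\cCO)$ is reduced and equidimensional, $I$ is the intersection of multiplicity free primitive ideals, one for each component of $\CO$. By Theorem \ref{thm:Losev}(b), $I=I_t$ for a unique $W$-orbit of $t$. Delete one coordinate equal to $\frac12$ for each critical number. This identifies the orbits allowed by (b) with the quotient of $\bC^{m-\gamma}$ by a product of hyperoctahedral groups, which is an affine space.
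\end{proof}

\begin{example}
Let $\CO=(8,4,4,0)$ in $\fk{sp}(16,\bC)$. Here $\C A_t$ is the ring of twisted differential operators on the Grassmannian of isotropic $4$-planes in $\bC^{16}$. The map $U(\fg)\to\C A_t$ fails to be surjective exactly when $t=\pm\frac12$ or $t=\pm\frac32$. Only $t=\pm\frac12$ quantizes $\cCO$. At $t=\frac32$ the cokernel is the lift of the character $\det$ of $O(8)$, and its support has codimension $12$.
\end{example}

\begin{example}
Let $\CO=(10,6,6,4,4,0)$ in $\fk{sp}(30,\bC)$, and $t=(\frac32,\frac32)$. The intervals $[\frac12,\frac72]$ and $[\frac32,\frac92]$ are minimal and overlap. The cyclic submodule is the Kraft--Procesi model with columns $(10,4,8,2,6,0)$. Its $K$-structure is
\[
R(\CO)-\Ind^G_{GL(6)\times Sp(18)}\C U_{\{1\}}-\Ind^G_{GL(4)\times Sp(22)}\C U_{\{2\}}+\Ind^G_{GL(5)\times Sp(20)}\C U_{\{1,2\}},
\]
where the three twisted chains have columns $(10,8,0,0)$, $(10,10,2,0)$ and $(10,10,0,0)$.
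\end{example}

\section{An Exceptional Orbit}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use three known facts about $\CO=A_3+2A_1$.

First, $\cCO$ is not normal. Its transverse slice along $2A_2+2A_1$ is a non-normal variety with normalization $\bC^4$ \cite{FJLS}.

Second, $\CO$ is rigid, so $R(\CO)$ has a unique quantization $\C A_0$. It is not one of the three rigid orbits of $E_8$ whose centralizer is not perfect, namely $A_3+A_1$, $A_5+A_1$ and $D_5(a_1)+A_2$. Therefore the kernel $I_0$ of $U(\fg)\to\C A_0$ is the only multiplicity free primitive ideal with associated variety $\cCO$ \cite[Section 5]{Lo}, \cite{PT}.

Third, $I_0$ is a maximal ideal \cite[Theorem 5.0.1]{MM}.

Suppose $\gr I=I(\cCO)$. Then $I$ is primitive and multiplicity free, so $I=I_0$. The bimodule $\C A_0/(U(\fg)/I_0)$ is supported on the boundary of $\CO$. Its left annihilator therefore strictly contains $I_0$, so the bimodule is zero. Hence $R(\cCO)$ and $R(\CO)$ have the same finite multiplicities as representations of the adjoint group, and they are equal. This contradicts the first fact.
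\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:double}}

Write $\fg'=\fg(V')$ and $v'=\dim V'$. Let $\epsilon=1$ if $V$ is orthogonal and $\epsilon=-1$ if it is symplectic. Stratify $X$ by the $G(V)\times G(V')$-orbits
\[
X_k=\{L:\dim(L\cap V')=k\},\qquad X_0=X^\circ.
\]
Since $R\Gamma(X,\C D_t)=\C K_t$, it suffices to show that $H^*_{X_k}(X,\C D_t)\star^{\bL}M=0$ for $k\ge1$.

Let $C(u)\in U(\fg')^{G(V')}$ have Harish-Chandra image $\prod_j(u^2-\lambda_j^2)$. For $u\in r+\frac12+\bZ_{\ge0}$, it acts on $M$ by a nonzero scalar. For any module $\C R$, the homology of $\C R\star^{\bL}M$ is the space of invariants in the bimodules $\operatorname{Tor}_i^{U(\fg')}(\C R,M^{op})$. The left and right actions of $U(\fg')$ agree on invariant vectors. So the left action of $C(u)$ on $\C R$ induces that nonzero scalar on the homology. It is therefore enough to show that each element of $H^*_{X_k}(X,\C D_t)$ is killed on the left by a product of such $C(u)$.

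The local cohomology sheaf of $\C D_t$ along $X_k$ has an exhaustive $\fg'$-stable filtration with quotients
\[
\C G_p=\C D_t|_{X_k}\otimes S^p\C N\otimes\det\C N\qquad(p\ge0),
\]
where $\C N$ is the normal bundle. Fix $L\in X_k$, and put $E_0=L\cap V'$ and $E_1=L\cap V$. Then $\dim E_1=n+k$, and the fiber of $\C N$ at $L$ is $(E_0\otimes E_1)^*$.

Consider the parabolic subalgebra of $\fg'$ that stabilizes $E_0$. Its nilradical $\fk n$ and its factor $\fk{gl}(E_0)$ fix $L$, so they act on the fiber of $\C G_p$ at $L$. The nilradical acts by zero. Since $\omega_X=(\det L)^{n+v'-\epsilon}$, the factor $\fk{gl}(E_0)$ acts by a sum of representations
\[
{\det}^{\sigma}\otimes S_\nu(E_0^*),\qquad |\nu|=p,\qquad \sigma=-t+\tfrac{n+v'-\epsilon}2-(n+k).
\]
This holds at every $L\in X_k$. So the center of $U(\fg')$ acts on $\C G_p$ through the Harish-Chandra projection along $\fk n$, which shifts the coordinates of $\fk{gl}(E_0)$ by $-\frac{v'-k-\epsilon}2$. On the summand for $\nu$, one coordinate of the infinitesimal character is therefore
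\[
\sigma-\nu_1-\tfrac{k-1}2-\tfrac{v'-k-\epsilon}2=-\left(r+k-\tfrac12+\nu_1\right).
\]
Thus $C(r+k-\frac12+\nu_1)$ kills this summand. As $k\ge1$, a product of elements $C(u)$ with $u\in r+\frac12+\bZ_{\ge0}$ kills $\C G_p$, and hence its cohomology.

Finally, $\C K_t\star^{\bL}M$ lies in degrees $\le0$ and $\RInd_sM$ lies in degrees $\ge0$. \qed

\section{Proof of Proposition \ref{prop:kudla}}

The left side induces from $V_3$ to $V_1$ and then lifts to $V_0$. The right side lifts from $V_3$ to $V_2$ and then induces to $V_0$. Write $G_i=G(V_i)$ and $v_i=\dim V_i$. Let $\epsilon=1$ if $V_1$ is orthogonal and $\epsilon=-1$ otherwise, so that $e=\frac{v_0-v_1+\epsilon}2$. Each side is $\star^{\bL}$ with a complex of modules for $G_0\times G_3$, and we compare these two complexes.

Write $V_1=E\oplus V_3\oplus E^*$. Let $H=GL(E)N$, where $N$ is the unipotent radical of the stabilizer of $E$. Then $X^\circ=G_1/H$. Put $\C W=\C W(V_0\otimes V_1)$. By Shapiro's lemma, the complex for the left side is
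\[
R\Gamma(H,\C F),\qquad \C F=\C W\otimes^{\bL}_{U(\fk h)}\bC_\chi,\qquad \chi=\left(t-\tfrac{n+v_3-\epsilon}2\right)\tr_E .
\]

The elements of $(E\oplus E^*)\otimes V_0$ generate the ring of differential operators on $\bA=\Hom(E,V_0)$. The functions on $\bA$ form the $H$-stable subalgebra $S(E\otimes V_0)$, on which $N$ acts trivially. So $\C F$ is a complex of $H$-equivariant $D$-modules on $\bA$. Let $\bA_k$ be the set of maps with kernel of dimension $k$. Restriction to $\bA_0$ is a morphism of complexes of modules for $G_0\times G_3$, since it comes from a $G_0\times G_1\times G_3$-stable open subset of the bundle $\Hom(E,V_0)$ over $X^\circ$.

\smallskip
\noindent\emph{Step 1: the strata $\bA_k$ with $k\ge1$ contribute nothing.}
Let $\C G$ be a local cohomology sheaf along $\bA_k$ of a cohomology sheaf of $\C F$. On $\C G$, the differential of the $H$-action is the left action of $\fk h$ minus $\chi$. An element $\xi\in\fk{gl}(E)$ acts on the left by its vector field plus $\frac{v_0}2\tr\xi$. By Kashiwara's theorem, $\C G$ has an exhaustive $H$-stable filtration with quotients
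\[
\C G_p=\C G_0\otimes S^p\C N\otimes\det\C N,
\]
where $\C G_0$ is a $D$-module on $\bA_k$ and $\C N$ is the normal bundle.

Fix $E_0\subset E$ of dimension $k$, with stabilizer $H_k\subset H$. Let $Z$ be the set of maps with kernel $E_0$, so that $\bA_k=H\times_{H_k}Z$. The contribution of $\C G_p$ is $R\Gamma(H_k,R\Gamma(Z,\C G_p|_Z))$. The factor $GL(E_0)$ of a Levi subgroup of $H_k$ acts trivially on $Z$. Its vector fields therefore act by zero on $\C G_0|_Z$. Each fiber of $\C N|_Z$ is a sum of $v_0-n+k$ copies of $E_0^*$. So $\fk{gl}(E_0)$ acts on $\C G_p|_Z$ through ${\det}^{\sigma}\otimes S^p\C N$, where
\[
\sigma=-(v_0-n+k)+\tfrac{v_0}2-t+\tfrac{n+v_3-\epsilon}2=l-e-k .
\]

If $l-e\notin\bZ$, this action does not integrate to $GL(E_0)$, so $\C G_p=0$. If $l-e\in\bZ_{\le0}$, the scalars in $GL(E_0)$ act on $\C G_p|_Z$ with negative weights. They act with nonnegative weights on the Lie algebra of the unipotent radical of $H_k$. So the cohomology of that radical has no invariants, and the contribution is zero.

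\smallskip
\noindent\emph{Step 2: the open stratum gives the right side.}
Filter $\C W$ by giving $E\otimes V_0$, $V_3\otimes V_0$ and $E^*\otimes V_0$ the degrees $0$, $1$ and $2$. For $T\in\Hom(V_1,V_0)$, the classical moment equations of $H$ say that $T(E)\perp T(V_1)$. Where $T|_E$ is injective, $H$ acts freely, so these equations form a regular sequence. On their zero set, $F=T(E)$ is isotropic. If $v_2<0$ the zero set is empty, and both sides vanish.

Otherwise, let $P_0\subset G_0$ be the stabilizer of an isotropic $n$-plane, with nilradical $\fk n_0$. The zero set is a principal $H$-bundle over
\[
G_0\times_{P_0}\big(\fk n_0\times(V_2\otimes V_3)\big).
\]
So $R\Gamma(H,R\Gamma(\bA_0,\C F))=R\Gamma(G_0/P_0,\C R)$, where $\C R$ is a sheaf of filtered algebras whose associated graded is the sheaf of functions on this space.

The complex for the right side, with parameter $t'$ in place of $t$, is $R\Gamma(G_0/P_0,\C R_{t'})$, where $\C R_{t'}=\C D_{t'}\star\C W(V_2\otimes V_3)$. This sheaf has the same associated graded as $\C R$. It is generated by the functions on $G_0/P_0$, by $\fg(V_0)$, and by the bundle of Weyl algebras $\C W(F^\perp/F\otimes V_3)$. Apart from the natural commutation relations there is one relation: a section $\xi$ of the bundle of isotropy algebras equals its image in the Weyl algebra plus $(\rho_0-t')\tr_F\xi$, where $\rho_0=\frac{n+v_2+\epsilon}2$.

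The same generators lie in $\C R$ and satisfy the same commutation relations. There $\xi$ and its image in the Weyl algebra have the same symbol, so by parity they differ by a function. By $G_0$-equivariance this function is a constant multiple of $\tr_F\xi$. For a suitable $t'$ we thus get a map $\C R_{t'}\to\C R$. It is an isomorphism on associated graded sheaves, hence an isomorphism. It respects the actions of $G_0\times G_3$ and the quantum moment maps, which are unique because these groups fix no nonzero character of their Lie algebras.

Finally, $T$ identifies $\fk{gl}(E)$ with $\fk{gl}(F)$, so $t'-t$ is independent of $t$. The correspondence of infinitesimal characters for $\C W$, applied to the Casimir element, gives $t'^2=t^2$ for all $t$. Hence $t'=t$. \qed

\end{document}
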